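\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\bM{\mathbb{M}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\BS{\mathrm{BS}}
\def\eps{\varepsilon}
\def\strict{\vartriangleright}

\begin{document}
\baselineskip=16pt
\allowdisplaybreaks

\centerline{\LARGE Log-majorization between power perspectives}
\medskip
\centerline{\LARGE of arbitrary weights}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hiai determined when the perspective $P_\alpha(A,B)=B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2}$
and the function $Q_{\alpha,z}(A,B)$ behind the $\alpha$-$z$-R\'enyi divergence are comparable
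in log-majorization. Both belong to the family
$$
G_{a,b}(X,Y):=P_{b/(b-a)}(X^a,Y^{-b})^{1/a-1/b}.
$$
We determine the log-majorization order on the whole family, with all equality cases for
positive definite matrices. As a consequence we solve Hiai's problem on the Ando-Hiai
inequality for $\alpha>2$: the implication $P_\alpha(A,B)\le I\implies P_\alpha(A^p,B^p)\le I$
is valid exactly when $p\le\alpha/(2\alpha-2)$ or $p=1$. For the remaining $p<1$ it is true for
$2\times2$ matrices and fails by an unbounded factor for $3\times3$ matrices. We also prove
Hiai's conjecture on equality in two logarithmic trace inequalities.
\end{abstract}

\section{Introduction}

Let $\bM_n^+$ and $\bM_n^{++}$ be the sets of positive semidefinite and positive definite
$n\times n$ matrices, and let $\|\cdot\|_\infty$ be the operator norm. We write $S<T$ if $T-S$
is positive definite. The eigenvalues of $S\in\bM_n^+$ are listed as
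$\lambda_1(S)\ge\dots\ge\lambda_n(S)$. The \emph{log-majorization} $S\prec_{\log}T$ is the
condition that $\det S=\det T$ and
$$
\prod_{i=1}^k\lambda_i(S)\le\prod_{i=1}^k\lambda_i(T),\qquad1\le k\le n.
$$
It yields $\|S\|\le\|T\|$ for all unitarily invariant norms; see \cite{Bh}.

For $A,B>0$ and $\alpha\in\bR$ put $P_\alpha(A,B):=B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2}$.
If $0\le\alpha\le1$, this is the weighted geometric mean $B\#_\alpha A$. For $\alpha,r,z>0$
with $\alpha\ne1$ consider
$$
P_{\alpha,r}(A,B):=P_\alpha(A^{1/r},B^{1/r})^r,\qquad
Q_{\alpha,z}(A,B):=(B^{1-\alpha\over2z}A^{\alpha\over z}B^{1-\alpha\over2z})^z,
$$
which make sense also for singular $A\ge0$. The traces of $P_\alpha$ and $Q_{\alpha,z}$ define
two kinds of quantum R\'enyi divergences. The main theorem of Hiai \cite[Theorem 4.1]{Hi}
states that $P_\alpha\prec_{\log}Q_{\alpha,z}$ holds for all $A,B$ if and only if $\alpha<1$ or
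$z\le\min\{\alpha/2,\alpha-1\}$, and that $Q_{\alpha,z}\prec_{\log}P_\alpha$ holds for all
$A,B$ if and only if $\alpha>1$ and $z\ge\max\{\alpha/2,\alpha-1\}$.

The comparison of two perspectives has been less complete. One has
$P_{\alpha,r}\prec_{\log}P_{\alpha,r'}$ for $\alpha<1$ and $r\le r'$ (Ando and Hiai \cite{AH}),
and for $1<\alpha\le2$ and $r'\le r$ (Kian and Seo \cite{KS}). For $\alpha>2$ it was obtained
in \cite[Corollary 5.2]{Hi} when $r'\le{\alpha\over2(\alpha-1)}r$, and \cite[Problem 5.3]{Hi}
asks whether $r'\le r$ is enough. The same gap is left in \cite[Proposition 4.6]{HSW}, and the
list of known results in \cite[Theorem 3.1]{Hi25} has the same bound.

We treat all of these comparisons at once. For $X,Y>0$ and distinct non-zero $a,b\in\bR$ define
\begin{equation}\label{F-1.1}
G_{a,b}(X,Y):=P_{b/(b-a)}(X^a,Y^{-b})^{1/a-1/b}.
\end{equation}
Up to a rescaling of the variables, this is a perspective of arbitrary real weight
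$b/(b-a)\ne0,1$, normalized so that $G_{a,b}(X,Y)=XY$ for commuting $X,Y$. Since
$G_{-a,-b}=G_{a,b}$, we let $(a,b)$ range over
$$
\Omega:=\{(a,b)\in\bR^2:a>0,\ b\ne0,\ b\ne a\}.
$$
With $X=A^\alpha$ and $Y=B^{1-\alpha}$ one has
\begin{equation}\label{F-1.2}
P_{\alpha,r}(A,B)=G_{{1\over\alpha r},{1\over(\alpha-1)r}}(X,Y),\qquad
Q_{\alpha,z}(A,B)=G_{{1\over z},{1\over2z}}(X,Y).
\end{equation}
For $(a,b)\in\Omega$ with $b>0$, let $q_-(a,b)$ be the smaller and $q_+(a,b)$ the larger of
the two numbers $2\min\{a,b\}$ and $\max\{a,b\}$.

\begin{thm}\label{T-1.1}
Let $(a,b)$ and $(a',b')$ be distinct points of $\Omega$. Then
$G_{a',b'}(X,Y)\prec_{\log}G_{a,b}(X,Y)$ holds for all $X,Y\in\bM_n^{++}$, $n\in\bN$, if and
only if one of the following is satisfied:
\begin{itemize}
\item[\rm(A)] $b,b'>0$ and $q_+(a',b')\le q_-(a,b)$;
\item[\rm(B)] $b,b'>0$, $a'\le a$, $b'\le b$, and either $b\ge2a$ and $b'\ge2a'$, or $a\ge2b$
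and $a'\ge2b'$;
\item[\rm(C)] $b'<0<b$;
\item[\rm(D)] $b'\le b<0$ and $a'\ge a$.
\end{itemize}
\end{thm}

By \eqref{F-1.2}, Hiai's theorem is the case where one of the two points lies on the line
$a=2b$. The case of two points on a common ray from the origin answers his problem in the
negative, and gives the exact range.

\begin{thm}\label{T-1.2}
Let $\alpha>2$ and $r,r'>0$ with $r\ne r'$. Then
$P_{\alpha,r}(A,B)\prec_{\log}P_{\alpha,r'}(A,B)$ holds for all $A,B\in\bM_n^{++}$, $n\in\bN$,
if and only if
$$
r'\le{\alpha\over2(\alpha-1)}\,r.
$$
Otherwise $\|P_{\alpha,r}(A,B)\|_\infty/\|P_{\alpha,r'}(A,B)\|_\infty$ is unbounded on
$\bM_3^{++}\times\bM_3^{++}$. For $A,B\in\bM_2^{++}$ the log-majorization holds whenever $r'<r$.
\end{thm}

The sufficiency in Theorem \ref{T-1.1} is essentially a combination of known results.
Conditions (A) and (C) come from \cite{Ar,AH,Hi}, with arguments related to Tanahashi's form of
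the Furuta inequality \cite{Ta}. Conditions (D) and (B) are the two-variable Ando-Hiai
inequalities of Fujii and Kamei \cite{FK} and of Fujii and Nakamoto \cite{FN}. What is new is
that this list is complete, and that each comparison is strict for non-commuting matrices,
apart from one trivial exception. The completeness cannot be detected by $2\times2$ matrices,
in contrast to \cite[Theorem 4.1]{Hi}. Three-dimensional obstructions in a related problem were
found by Vuong \cite{Vu}, who determined the range of
$A^r(A^{1/2}BA^{1/2})^s\prec_{\log}A^{r+s}B^s$. That result does not compare two perspectives,
and our examples are different.

Section 2 proves the sufficiency in the strict form that we need, and Section 3 constructs the
test matrices. In Section 4 we obtain Theorem \ref{T-1.1} as a part of Theorem \ref{T-4.1},
which covers trace inequalities and inequalities up to a constant as well. Theorem \ref{T-1.2}
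is proved in Section 5. Section 6 settles the equality cases, including the boundary parameters
excluded in \cite[Proposition 6.4]{Hi}. Section 7 proves the conjecture in
\cite[Remark 7.2]{Hi}, and Section 8 translates the results to R\'enyi divergences.

\section{Log-majorization}

The identities $P_\alpha(A,B)=P_{1-\alpha}(B,A)=P_\alpha(A^{-1},B^{-1})^{-1}$ give
\begin{equation}\label{F-2.1}
G_{a,b}(X,Y)=G_{b,a}(Y,X)=G_{-b,-a}(Y,X).
\end{equation}
If $0<a<b$ or $b<0<a$, then $1/a-1/b>0$ and
\begin{equation}\label{F-2.2}
G_{a,b}(X,Y)=(X^{a/2}C^mX^{a/2})^{1/a-1/b},\qquad
C:=X^{a/2}Y^bX^{a/2},\quad m:={a\over b-a}.
\end{equation}
In these cases $G_{a,b}(X,Y)\le I$ is therefore equivalent to $C^m\le X^{-a}$. For $q>0$ the
matrices
$$
G_{q/2,q}(X,Y)=(X^{q/2}Y^qX^{q/2})^{1/q},\qquad G_{q,q/2}(X,Y)=(Y^{q/2}X^qY^{q/2})^{1/q}
$$
have the same eigenvalues, and they are $\le I$ exactly when $X^q\le Y^{-q}$. We write $[q]$
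for either of the points $(q/2,q)$ and $(q,q/2)$.

We use the L\"owner-Heinz inequality and the monotonicity and congruence invariance of
$\#_\theta$ without comment. By homogeneity, $S<T$ implies $S^\theta<T^\theta$ for
$0<\theta\le1$, and a strict inequality in a variable of $\#_\theta$ with non-zero weight gives
a strict inequality for the mean. We also use Furuta's inequality \cite{Fu}: if $0\le S\le T$,
$p\ge1$ and $\nu\ge0$, then
\begin{equation}\label{F-2.3}
(T^{\nu/2}S^pT^{\nu/2})^{1+\nu\over p+\nu}\le T^{1+\nu}.
\end{equation}

\begin{lemma}\label{L-2.1}
If $0<S\le T$ and $S,T$ have no common eigenvector, then $S^\theta<T^\theta$ for $0<\theta<1$.
\end{lemma}

\begin{proof}
We have
$$
T^\theta-S^\theta={\sin\pi\theta\over\pi}\int_0^\infty
s^\theta\bigl\{(S+sI)^{-1}-(T+sI)^{-1}\bigr\}\,ds
$$
with a positive semidefinite integrand. If a vector $\xi\ne0$ were in the kernel of the
left-hand side, then $(S+sI)^{-1}\xi=(T+sI)^{-1}\xi$ for all $s>0$. By uniqueness of partial
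fractions, the spectral projections of $S$ and $T$ at each point would agree on $\xi$. A
non-zero one among these projected vectors would be a common eigenvector.
\end{proof}

Write $(a,b)\strict(a',b')$ if
$$
G_{a,b}(X,Y)\le I\ \implies\ G_{a',b'}(X,Y)<I
$$
for all positive definite $X,Y$ without a common eigenvector. This relation is transitive.

\begin{lemma}\label{L-2.2}
Assume that $(a,b)\strict(a',b')$. Then $G_{a',b'}(X,Y)\prec_{\log}G_{a,b}(X,Y)$ for all
$X,Y>0$, and the two matrices have the same eigenvalues only if $XY=YX$.
\end{lemma}

\begin{proof}
Let $\mathcal H_0$ be the span of the common eigenvectors of $X$ and $Y$. It reduces $X$ and
$Y$, and on it both $G_{a,b}$ and $G_{a',b'}$ equal $XY$. If $\mathcal H_0^\perp\ne\{0\}$, then
the assumption and the homogeneity $G_{a,b}(cX,Y)=cG_{a,b}(X,Y)$ show that $G_{a',b'}$ has
strictly smaller operator norm than $G_{a,b}$ on $\mathcal H_0^\perp$. This proves the last
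assertion, and also $\|G_{a',b'}(X,Y)\|_\infty\le\|G_{a,b}(X,Y)\|_\infty$ for all $X,Y>0$. As
in \cite{AH}, apply this inequality to the anti-symmetric tensor powers $\wedge^kX,\wedge^kY$.
Since $\wedge^kG_{a,b}(X,Y)=G_{a,b}(\wedge^kX,\wedge^kY)$ and $\det G_{a,b}(X,Y)=\det XY$, the
log-majorization follows.
\end{proof}

\begin{prop}\label{P-2.3}
The following relations hold.
\begin{itemize}
\item[\rm(1)] $[q]\strict[q']$ if $0<q'<q$.
\item[\rm(2)] $[2a]\strict(a,b)\strict[b]$ if $0<a<b<2a$.
\item[\rm(3)] $(a,b)\strict(a,b')$ if $0<2a\le b'<b$.
\item[\rm(4)] $(a,b)\strict(a',b)$ if $0<a'<a\le b/2$.
\item[\rm(5)] $(a,b)\strict(a',b)$ if $b<0<a<a'$.
\item[\rm(6)] $[q]\strict(a,b)$ if $q>0$ and $b<0<a$.
\end{itemize}
\end{prop}

\begin{proof}
Let $X,Y>0$ have no common eigenvector, and let $C,m$ be as in \eqref{F-2.2}. Then $X$ and $C$
have no common eigenvector either. Assertion (1) is immediate from Lemma \ref{L-2.1}.

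(2)\enspace
Here $m>1$. If $C^m\le X^{-a}$, then $C<X^{-a/m}=X^{a-b}$ by Lemma \ref{L-2.1}, that is,
$Y^b<X^{-b}$. Hence $(a,b)\strict[b]$.

For the other relation we shorten the iteration in \cite[Proposition 3.1]{Hi}. Assume that
$X^{2a}\le Y^{-2a}$. Then $X^s\le Y^{-s}$ and $Y^s\le X^{-s}$ for $0\le s\le2a$, strictly so if
$0<s<2a$. For real $k\in(-1,m]$ put
$$
W_k:=X^{a/2}C^kX^{a/2},\qquad e_k:=a-k(b-a)\in[0,b).
$$
We claim that $W_k<Y^{-e_k}$. For $-1<k\le0$,
$$
W_k=X^a\#_{-k}Y^{-b}<Y^{-a}\#_{-k}Y^{-b}=Y^{-e_k}.
$$
For $0<k\le1$,
$$
W_k=X^a(X^{-a}\#_kY^b)X^a<X^a(X^{-a}\#_kX^{-b})X^a=X^{e_k}\le Y^{-e_k}.
$$
If $1<k\le m$ and the claim holds for $k-2$, then $2b-e_{k-2}=2a-e_k$ gives
$$
W_k=X^aY^bW_{k-2}Y^bX^a<X^aY^{2a-e_k}X^a\le X^{e_k}\le Y^{-e_k}.
$$
This proves the claim. Since $e_m=0$, we obtain $W_m<I$.

(3)\enspace
Assume that $C^m\le X^{-a}$, so that $C^{-1/2}X^aC^{-1/2}\le C^{-m-1}$. The two sides have no
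common eigenvector, since it would be an eigenvector of $C$ and hence of $X$. Put
$\theta:=b'/b$ and $m':=a/(b'-a)\le1$. By Lemma \ref{L-2.1},
\begin{align*}
X^{a/2}Y^{b'}X^{a/2}=X^a\#_\theta C&=C^{1/2}(C^{-1/2}X^aC^{-1/2})^{1-\theta}C^{1/2}\\
&<C^{1-(m+1)(1-\theta)}=C^{m/m'}.
\end{align*}
Therefore $(X^{a/2}Y^{b'}X^{a/2})^{m'}<C^m\le X^{-a}$.

(4)\enspace
Assume that $C^m\le X^{-a}$, where now $m\le1$. Put $p:=1/m$, $\nu:=1-a'/a$ and
$C':=X^{a'/2}Y^bX^{a'/2}$. Then \eqref{F-2.3} with $S=C^m$ and $T=X^{-a}$ reads
$(C')^{(1+\nu)/(p+\nu)}\le X^{-a(1+\nu)}$. Apply Lemma \ref{L-2.1} with exponent
$(1-\nu)/(1+\nu)$. Since $p+\nu=(b-a')/a$, the result is $(C')^{a'/(b-a')}<X^{-a'}$.

(5)\enspace
By transitivity we may suppose that $a'<2a$. Put $\nu:=a'/a-1\in(0,1)$ and
$\mu:=a'/(a'-b)\in(0,1)$. If $C^m\le X^{-a}$, then $X^{a'-a}<C^{-m\nu}$ by Lemma \ref{L-2.1}.
Since $-m\nu(1-\mu)-\mu=m$, we get
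$$
X^{a'}\#_\mu Y^{-b}=X^{a/2}(X^{a'-a}\#_\mu C^{-1})X^{a/2}<X^{a/2}C^mX^{a/2}\le I.
$$
The left-hand side is a positive power of $G_{a',b}(X,Y)$.

(6)\enspace
By (5) we may suppose that $a<q$. If $X^q\le Y^{-q}$, then $X^a<Y^{-a}$. With $\mu:=a/(a-b)$
this gives $X^a\#_\mu Y^{-b}<Y^{-a}\#_\mu Y^{-b}=I$.
\end{proof}

We call the two points $(q/2,q)$ and $(q,q/2)$ an \emph{exceptional pair}. Such a pair
satisfies (A), and the corresponding matrices always have the same eigenvalues.

\begin{cor}\label{C-2.4}
If two distinct points of $\Omega$ satisfy one of {\rm(A)--(D)} and are not an exceptional
pair, then $(a,b)\strict(a',b')$.
\end{cor}

\begin{proof}
Let $b>0$ and write $q_\pm=q_\pm(a,b)$. If $q_-=q_+$, then $(a,b)=[q_-]$. Otherwise
$[q_+]\strict(a,b)\strict[q_-]$ by (2), (3), (4) of Proposition \ref{P-2.3} and \eqref{F-2.1}.
With (1) this settles (A), and with (6) it settles (C). In case (B) we may assume by
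\eqref{F-2.1} that $b\ge2a$ and $b'\ge2a'$, and pass from $(a,b)$ through $(a',b)$ to $(a',b')$
by (4) and (3). Case (D) follows from (5) and its image under \eqref{F-2.1}.
\end{proof}

\section{Test matrices}

It is convenient to allow singular matrices. When $b>0$, formulas \eqref{F-2.1} and
\eqref{F-2.2} extend $G_{a,b}$ continuously to $\bM_n^+\times\bM_n^+$. When $b<0$, formulas
\eqref{F-1.1} and \eqref{F-2.1} extend it continuously to the pairs in which one matrix is
invertible.

For $x>0$ and $0<a<b$ define
$$
h_b(x):=\Bigl(1-{x\over b}\Bigr)_+,\qquad
g_{a,b}(x):=\begin{cases}
1-x/b&\text{if }x\le a,\\
(b-a)(2a-x)_+/(ab)&\text{if }x\ge a,
\end{cases}
$$
where $u_+:=\max\{u,0\}$. Note that $h_b$ is positive exactly on $(0,b)$ and $g_{a,b}$ exactly
on $(0,2a)$.

\begin{lemma}\label{L-3.1}
Fix $x>0$. Let $Z:=\diag(1,t)$ and let $E$ be the projection onto the span of $(1,t^{-x/2})$.
Then $\log\|G_{a,b}(X,Y)\|_\infty/\log t$ has the following limits as $t\to\infty$.
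\begin{itemize}
\item[\rm(1)] If $0<a<b$, the limit is $h_b(x)$ for $(X,Y)=(E,Z)$ and $g_{a,b}(x)$ for
$(X,Y)=(Z,E)$.
\item[\rm(2)] If $b<0<a$, the limit is $0$ for $(E,Z)$, $-h_{-b}(x)$ for $(E,Z^{-1})$, and
$-h_a(x)$ for $(Z^{-1},E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\phi(s):=\Tr EZ^s=(1+t^{s-x})/(1+t^{-x})$. Then $\log\phi(s)/\log t\to(s-x)_+$. A positive
matrix $S$ of rank one satisfies $S^\gamma=(\Tr S)^{\gamma-1}S$ for $\gamma>0$. Hence in both
cases \eqref{F-1.1} gives
$$
\|G_{a,b}(E,Z^{\pm1})\|_\infty=\phi(\pm b)^{1/b}.
$$
For $0<a<b$, \eqref{F-2.2} gives
$$
\|G_{a,b}(Z,E)\|_\infty=\phi(a)^{2a-b\over ab}\,\phi(2a)^{b-a\over ab}.
$$
All the limits follow, the last one in (2) by \eqref{F-2.1}.
\end{proof}

The remaining restrictions need dimension three. The idea is to use a positive matrix with a
vanishing entry that reappears in all its other positive powers. Put
$$
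T(\eps,\eta):=\begin{bmatrix}2&1&\eps\\1&2&0\\\eps&0&\eta\end{bmatrix},\qquad
Z_t:=\diag(0,1,t),\qquad t>1.
$$
The matrix $T(\eps,\eta)$ is positive definite when $3\eta>2\eps^2$.

\begin{lemma}\label{L-3.2}
Let $0<a<b$ and let $t\to\infty$.
\begin{itemize}
\item[\rm(1)] Put $V_t:=T(t^{-b/2},t^{-b})^{1/b}$. Then $G_{a,b}(Z_t,V_t)$ is bounded, while
$\|G_{c,d}(Z_t,V_t)\|_\infty\to\infty$ whenever $b/2<c<d<b$.
\item[\rm(2)] Put $V_t:=T(t^{-a},t^{-a})^{1/a}$. Then $G_{a,b}(V_t,Z_t)$ is bounded, while
$\|G_{c,d}(Z_t,V_t)\|_\infty\to\infty$ whenever $a<c<d\le2a$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case write $T$ for the matrix $T(\eps,\eta)$ that defines $V_t$. We first prove the
boundedness, using \eqref{F-2.2} and $m(b-a)=a$. In (1) we have
$C=Z_t^{a/2}TZ_t^{a/2}=\diag(0,2,t^{a-b})$, so that
$$
Z_t^{a/2}C^mZ_t^{a/2}=\diag(0,2^m,1).
$$
In (2) let $v_j$ be the $j$th column of $T^{1/2}$. Then
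$C=T^{1/2}Z_t^bT^{1/2}=v_2v_2^*+t^bv_3v_3^*$, where $v_2\perp v_3$, $\|v_2\|^2=2$ and
$\|v_3\|^2=t^{-a}$. Hence
$$
\Tr T^{1/2}C^mT^{1/2}=2^{m-1}(T^2)_{22}+t^{bm-a(m-1)}(T^2)_{33}=5\cdot2^{m-1}+2.
$$

The two divergence statements are proved together. Put $(\rho,\theta):=(b/2,d/b)$ in (1) and
$(\rho,\theta):=(a,d/a)$ in (2). In both cases
$$
\eps=t^{-\rho},\qquad V_t^d=T^\theta,\qquad\theta\ne1,\qquad\rho<c<d\le2\rho,\qquad
(V_t^{2\rho})_{33}\le2t^{-2\rho}.
$$
We need three entries of $T^\theta$. Since $T\to T(0,0)$, whose eigenvalues are $3,1,0$,
$$
(T^\theta)_{22}\to\kappa:={3^\theta+1\over2}.
$$
Jensen's inequality for the concave function $y^{d/2\rho}$ gives
$(T^\theta)_{33}\le2t^{-d}$. Next, $T^\theta$ equals the quadratic polynomial in $T$ that
interpolates $y^\theta$ at the eigenvalues of $T$. The leading coefficient of this polynomial
tends to the second divided difference of $y^\theta$ at $3,1,0$, which is $(3^\theta-3)/6\ne0$.
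As $T_{23}=0$ and $(T^2)_{23}=\eps$, we obtain
$$
(T^\theta)_{23}=\Bigl({3^\theta-3\over6}+o(1)\Bigr)t^{-\rho}.
$$
Consequently,
$$
C':=Z_t^{c/2}V_t^dZ_t^{c/2}
=0\oplus\begin{bmatrix}(T^\theta)_{22}&t^{c/2}(T^\theta)_{23}\\
t^{c/2}(T^\theta)_{23}&t^c(T^\theta)_{33}\end{bmatrix}
\ \longrightarrow\ \diag(0,\kappa,0),
$$
because $c/2<\rho$ and $c<d$. Put $m':=c/(d-c)>0$. Linear interpolation of $y^{m'}$ at the
eigenvalues of the $2\times2$ block shows that $((C')^{m'})_{23}=(\kappa^{m'-1}+o(1))C'_{23}$.
Therefore
\begin{equation}\label{F-3.1}
\bigl(Z_t^{c/2}(C')^{m'}Z_t^{c/2}\bigr)_{23}
=\Bigl(\kappa^{m'-1}\,{3^\theta-3\over6}+o(1)\Bigr)t^{c-\rho}.
\end{equation}
This tends to infinity in absolute value since $c>\rho$. By \eqref{F-2.2},
$\|G_{c,d}(Z_t,V_t)\|_\infty\to\infty$.
\end{proof}

\section{Main theorem}

\begin{thm}\label{T-4.1}
For distinct points $(a,b),(a',b')\in\Omega$ the following conditions are equivalent:
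\begin{itemize}
\item[\rm(i)] $G_{a',b'}(X,Y)\prec_{\log}G_{a,b}(X,Y)$ for all $X,Y\in\bM_n^{++}$, $n\in\bN$;
\item[\rm(ii)] $\Tr G_{a',b'}(X,Y)\le\Tr G_{a,b}(X,Y)$ for all $X,Y\in\bM_n^{++}$, $n\in\bN$;
\item[\rm(iii)] there is a constant $K$ such that
$\|G_{a',b'}(X,Y)\|_\infty\le K\|G_{a,b}(X,Y)\|_\infty$ for all $X,Y\in\bM_3^{++}$;
\item[\rm(iv)] one of {\rm(A)--(D)} in Theorem \ref{T-1.1} holds.
\end{itemize}
\end{thm}

\begin{proof}
Corollary \ref{C-2.4} and Lemma \ref{L-2.2} give (iv)\,$\implies$\,(i), the exceptional pairs
being trivial. Clearly (i)\,$\implies$\,(ii), and (ii)\,$\implies$\,(iii) with $K=3$.

Assume (iii). The inequality passes to $2\times2$ matrices, by using $X\oplus\delta$ and
$Y\oplus1$ with $\delta\searrow0$. By continuity it also holds for the singular pairs of
Section 3. Thus each limit in Lemma \ref{L-3.1} for $(a',b')$ is at most the corresponding
limit for $(a,b)$, for every $x>0$.

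If $b'<0<b$, then (C) holds. The case $b<0<b'$ is impossible: for the pair $(E,Z)$ and small
$x$, the limit for $(a',b')$ is $h_{b'}(x)$ or $g_{b',a'}(x)$ and so is positive, while the
limit for $(a,b)$ is $0$. If $b,b'<0$, then $h_{-b'}\ge h_{-b}$ and $h_{a'}\ge h_a$, which is
(D). It remains to treat $b,b'>0$, and by \eqref{F-2.1} we may assume that $a<b$.

\emph{Case $a'<b'$.}\enspace
From $h_{b'}\le h_b$ and $g_{a',b'}\le g_{a,b}$ we obtain
\begin{equation}\label{F-4.1}
b'\le b,\qquad a'\le a.
\end{equation}
We claim that $2a'\le b$. Suppose that $2a'>b$. If $b'<b$, then Lemma \ref{L-3.2}\,(1) with
$(c,d)=(a',b')$ contradicts (iii). If $b'=b$, then $a'<a<b<2a'$, and
$$
g_{a',b}(a)-g_{a,b}(a)={(a-a')(2a'-b)\over a'b}>0
$$
is again a contradiction. This proves the claim.

Now if $b\le2a$, then $q_+(a',b')=\max\{2a',b'\}\le b=q_-(a,b)$, which is (A). If $b>2a$ and
$b'\le2a'$, then $q_+(a',b')=2a'\le2a=q_-(a,b)$, which is (A) again. In the remaining case (B)
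holds.

\emph{Case $a'>b'$.}\enspace
By \eqref{F-2.1} the inequalities between the limits now read $g_{b',a'}\le h_b$ and
$h_{a'}\le g_{a,b}$. The first gives $2b'\le b$. The second gives $a'\le2a$ and, from small
$x$, also $a'\le b$. If $b'>a$, then $a<b'<a'\le2a$. Since
$G_{a',b'}(V_t,Z_t)=G_{b',a'}(Z_t,V_t)$, Lemma \ref{L-3.2}\,(2) would then contradict (iii).
Hence $b'\le a$, and altogether $\max\{2b',a'\}\le\min\{2a,b\}$. This is (A).
\end{proof}

\begin{remark}\label{R-4.2}\rm
If one of the two points is of the form $[q]$, then $\bM_3^{++}$ can be replaced by
$\bM_2^{++}$ in (iii). Indeed, Lemma \ref{L-3.2} was needed only for $b,b'>0$. In that case
choose the representative of $[q]$ on the same side of the diagonal as the other point; then
\eqref{F-4.1} already implies (A). So we recover \cite[Theorem 4.1]{Hi} in full. We also see
that outside its parameter regions no multiplicative constant can restore the trace inequality,
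even for $2\times2$ matrices.
\end{remark}

\section{The Ando-Hiai inequality for $\alpha>2$}

We begin with the two-dimensional part of Theorem \ref{T-1.2}. The argument is a comparison of
triangles in the hyperbolic plane, written out in terms of traces.

\begin{prop}\label{P-5.1}
If $\alpha\ge2$, $0<p<1$ and $A,B\in\bM_2^{++}$, then
$P_\alpha(A^p,B^p)\prec_{\log}P_\alpha(A,B)^p$.
\end{prop}

\begin{proof}
By homogeneity we may assume that $\det A=\det B=1$, and also that $A\ne B$. For
$S\in\bM_2^{++}$ with $\det S=1$ put $\ell(S):=\log\|S\|_\infty$, so that
$\Tr S=2\cosh\ell(S)$. We have to show that
$\ell(P_\alpha(A^p,B^p))\le p\,\ell(P_\alpha(A,B))$. Put
$$
u:=\ell(A),\quad v:=\ell(B),\quad c:=\ell(B^{-1/2}AB^{-1/2})>0,\quad
c_p:=\ell(B^{-p/2}A^pB^{-p/2}).
$$
Let $\sigma_s(x):=\sinh sx/\sinh x$, with $\sigma_s(0):=s$. Linear interpolation of $y^s$ at
$e^{\pm c}$ gives $P_s(A,B)=\sigma_s(c)A-\sigma_{s-1}(c)B$ for all $s\in\bR$. Hence
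\begin{equation}\label{F-5.1}
w(s):=\cosh\ell(P_s(A,B))=\sigma_s(c)\cosh u-\sigma_{s-1}(c)\cosh v.
\end{equation}
Likewise $\cosh\ell(P_\alpha(A^p,B^p))=F_\alpha(c_p)$, where
$$
F_s(x):=\sigma_s(x)\cosh pu-\sigma_{s-1}(x)\cosh pv.
$$

We first show that $F_\alpha(c_p)\le F_\alpha(pc)$. By the L\"owner-Heinz inequality,
$c_p\le pc$. From $B^p\le e^{c_p}A^p$ we get $pv\le pu+c_p$, so $\cosh pv\le e^x\cosh pu$ for
$x\ge c_p$. Since $\alpha-1\ge1$, the function $\sigma_{\alpha-1}$ is non-decreasing on
$[0,\infty)$ and is at least $\alpha-1$. Differentiating the identity
$\sigma_\alpha(x)=e^x\sigma_{\alpha-1}(x)+e^{-(\alpha-1)x}$, we find for $x\ge c_p$ that
$$
{F_\alpha'(x)\over\cosh pu}\ge\sigma_\alpha'(x)-e^x\sigma_{\alpha-1}'(x)
=e^x\sigma_{\alpha-1}(x)-(\alpha-1)e^{-(\alpha-1)x}\ge0,
$$
as required.

It remains to show that $F_\alpha(pc)\le\Phi(w(\alpha))$, where
$\Phi(y):=\cosh(p\operatorname{arcosh}y)$. The function $\Phi$ is smooth on $[1,\infty)$ and
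satisfies $(y^2-1)\Phi''+y\Phi'=p^2\Phi$. It is concave, because
$\Phi'(\cosh x)=p\sigma_p(x)$ decreases in $x\ge0$. By \eqref{F-5.1} we have $w''=c^2w$ and
$w\ge1$ on $\bR$. Hence $w(s)=\gamma\cosh(cs+s_0)$ with $\gamma\ge1$, and
$(w')^2\le c^2(w^2-1)$. Therefore
$$
(\Phi\circ w)''=\Phi''(w)(w')^2+c^2w\,\Phi'(w)\ge p^2c^2\,\Phi(w).
$$
So $\delta(s):=\Phi(w(s))-F_s(pc)$ satisfies $\delta''\ge p^2c^2\delta$ and
$\delta(0)=\delta(1)=0$. The function $\delta(s)-\delta(\alpha)\sinh(pcs)/\sinh(pc\alpha)$
satisfies the same differential inequality and vanishes at $0$ and $\alpha$. It has no positive
maximum in $(0,\alpha)$, so it is $\le0$ there. At $s=1$ this gives $\delta(\alpha)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1.2}]
The map $(A,B)\mapsto(A^\alpha,B^{1-\alpha})$ is a bijection on positive definite pairs, so we
can apply Theorem \ref{T-4.1} through \eqref{F-1.2}. For $\alpha>2$ the point
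$(a,b)=\bigl({1\over\alpha r},{1\over(\alpha-1)r}\bigr)$ satisfies $0<a<b<2a$, so only (A) can
occur. It reads ${2\over\alpha r}\le{1\over(\alpha-1)r'}$. This proves the first two
assertions. The last is Proposition \ref{P-5.1} for $A^{1/r'},B^{1/r'}$ and $p=r'/r$.
\end{proof}

\begin{cor}\label{C-5.2}
Let $\alpha>2$ and $p>0$. The implication
$P_\alpha(A,B)\le I\implies P_\alpha(A^p,B^p)\le I$ holds for all positive definite matrices if
and only if $p\le{\alpha\over2(\alpha-1)}$ or $p=1$. For an integer $m\ge2$ and $r>0$, the
log-majorization
$$
((AB)^mA)^r\prec_{\log}(A^rB^r)^mA^r
$$
holds for all $A,B\ge0$ if and only if $r=1$ or $r\ge2m/(m+1)$.
\end{cor}

\begin{proof}
By homogeneity the implication is equivalent to
$\|P_{\alpha,1/p}(A,B)\|_\infty\le\|P_{\alpha,1}(A,B)\|_\infty$ for all $A,B>0$. The two sides
of the log-majorization are $P_{m+1,r}(A^r,B^{-r})$ and $P_{m+1,1}(A^r,B^{-r})$ when $B>0$.
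Apply Theorem \ref{T-1.2} and continuity.
\end{proof}

Thus the set of admissible exponents denoted by $\Lambda(t^\alpha)$ in \cite{HSW} is not an
interval for $\alpha>2$. Letting $\alpha\to\infty$, we also see that the range $0<p\le1/2$
obtained in \cite[Section 4]{HSW} for the functions $t^nh(t)$, with $h$ operator monotone,
cannot be extended to a larger interval independent of $n$.

\begin{remark}\rm
For $\alpha=3$ the example of Lemma \ref{L-3.2}\,(1) is
$$
A=\begin{bmatrix}0&0&0\\0&1&0\\0&0&s^4\end{bmatrix},\qquad
B=\begin{bmatrix}2&1&s^{-3}\\1&2&0\\s^{-3}&0&s^{-6}\end{bmatrix}.
$$
Here $ABABA=\diag(0,4,1)$. For $3/4<p<1$, by \eqref{F-3.1}, the $(2,3)$ entry of
$A^pB^pA^pB^pA^p$ is asymptotic to ${1\over12}(3^p+1)(3^p-3)s^{4p-3}$ as $s\to\infty$.
\end{remark}

\section{Norm inequalities and their equality cases}

Following \cite{Hi94}, we call a unitarily invariant norm \emph{strictly increasing} if
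$0\le S\le T$ and $\|S\|=\|T\|$ force $S=T$. The trace norm is an example. Throughout this
section $\|\cdot\|$ is such a norm. The next fact is known (see \cite{Hi94}), and we include a
short proof.

\begin{lemma}\label{L-6.1}
If $S\prec_{\log}T$ and $\|S\|=\|T\|$, then $S$ and $T$ have the same eigenvalues.
\end{lemma}

\begin{proof}
We may assume that $S$ and $T$ are diagonal with decreasing entries. Then
$S\prec_{\log}(ST)^{1/2}\le(S+T)/2$, so that
$\|S\|\le\|(ST)^{1/2}\|\le\|(S+T)/2\|\le\|S\|$. Hence $(ST)^{1/2}=(S+T)/2$, that is, $S=T$.
\end{proof}

Combining this with Corollary \ref{C-2.4} and Lemma \ref{L-2.2}, we obtain:

\begin{thm}\label{T-6.2}
Let $(a,b),(a',b')$ be distinct points of $\Omega$ that satisfy one of {\rm(A)--(D)} and are
not an exceptional pair. Then $\|G_{a',b'}(X,Y)\|\le\|G_{a,b}(X,Y)\|$ for all $X,Y>0$, with
equality if and only if $XY=YX$.
\end{thm}

For $P_\alpha$ and $Q_{\alpha,z}$ we can allow singular $A$ as well. The lines $z=\alpha/2$ and
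$z=\alpha-1$, which are excluded in \cite[Proposition 6.4]{Hi}, turn out to behave differently.

\begin{cor}\label{C-6.3}
Let $\alpha,z>0$ and $(\alpha,z)\ne(2,1)$. Assume either that $\alpha<1$, or that $\alpha>1$
and $z$ does not lie strictly between $\alpha/2$ and $\alpha-1$. Let $A\ge0$ have support
projection $E$, and let $B>0$. Then $\|P_\alpha(A,B)\|=\|Q_{\alpha,z}(A,B)\|$ holds if and only
if
\begin{itemize}
\item[\rm(1)] $A$ commutes with $B$, in the case $z\ne\alpha-1$;
\item[\rm(2)] $A$ commutes with $EB^{-1}E$, in the case $z=\alpha-1$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that $k:=\operatorname{rank}A\ge1$. By Theorem \ref{T-1.1} and continuity the two
matrices are comparable in log-majorization. So by Lemma \ref{L-6.1} the norm equality means
that they have the same eigenvalues. Their non-zero eigenvalues are those of
\begin{equation}\label{F-6.1}
A^{1/2}(A^{1/2}B^{-1}A^{1/2})^{\alpha-1}A^{1/2}\quad\mbox{and}\quad
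(A^{\alpha\over2z}B^{1-\alpha\over z}A^{\alpha\over2z})^z,
\end{equation}
regarded as positive definite operators on the range of $E$.

If $z=\alpha-1$, these operators do not change when $B$ is replaced by the inverse of
$EB^{-1}E$ on that range. So (2) follows from Theorem \ref{T-6.2}.

Let $z\ne\alpha-1$. Only the necessity of $AB=BA$ needs proof. Put $Y:=B^{1-\alpha}$, and let
$\zeta$ be the exterior product of an orthonormal basis of the range of $E$. Equating the
determinants of the operators in \eqref{F-6.1} shows that the power mean
$\langle\zeta,(\wedge^kY)^s\zeta\rangle^{1/s}$ takes the same value at $s=1/(\alpha-1)$ and
$s=1/z$. It is strictly increasing in $s$ unless $\zeta$ is an eigenvector of $\wedge^kY$.
Hence $Y$ leaves the range of $E$ invariant, that is, $EB=BE$. Theorem \ref{T-6.2}, applied on
the range of $E$, now gives $AB=BA$.
\end{proof}

\section{Logarithmic trace inequalities}

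For $A\ge0$ and $B>0$ put $\widetilde A:=B^{-1/2}AB^{-1/2}$ and
\begin{align*}
L(A,B)&:=\Tr AB^{-1}A(\log A-\log B),\\
M(A,B)&:=\Tr B\widetilde A^2\log\widetilde A,\\
R(A,B)&:=\Tr A^2B^{-1}(\log A-\log B),
\end{align*}
where $y^2\log y$ is $0$ at $y=0$. In \cite[Section 7]{Hi} it was proved that $L\le M\le R$,
and it was conjectured that equality in either one of these forces $AB=BA$.

For $\rho\ge0$ and $\sigma>0$, the Umegaki and the Belavkin-Staszewski relative entropies are
$$
D(\rho\|\sigma):=\Tr\rho(\log\rho-\log\sigma),\qquad
D_\BS(\rho\|\sigma):=\Tr\sigma\,\eta(\sigma^{-1/2}\rho\sigma^{-1/2}),
$$
where $\eta(y):=y\log y$. We use the known fact that $D(\rho\|\sigma)\le D_\BS(\rho\|\sigma)$
\cite{HP}, with equality if and only if $\rho\sigma=\sigma\rho$ (see \cite[Theorem 4.1]{Hi94}
and \cite[Theorem 4.3]{HM}). Define
$$
\Gamma(A,B):=D_\BS(\rho\|B^{-1})-D(\rho\|B^{-1}),\qquad\rho:=B^{-1/2}A^2B^{-1/2}.
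$$
Then $\Gamma(A,B)\ge0$, with equality if and only if $AB=BA$.

\begin{prop}\label{P-7.1}
For all $A\ge0$ and $B>0$,
\begin{align}
\tfrac12\Gamma(A,B)&\le R(A,B)-M(A,B)\le\Gamma(A,B),\label{F-7.1}\\
\tfrac12\Gamma(\widetilde A,B^{-1})&\le M(A,B)-L(A,B)\le\Gamma(\widetilde A,B^{-1}).
\label{F-7.2}
\end{align}
In particular, each of the equalities $L=M$ and $M=R$ is equivalent to $AB=BA$.
\end{prop}

\begin{proof}
All terms are continuous in $A\ge0$, so it suffices to prove the inequalities for $A>0$. Put
$f(\alpha,z):=\Tr Q_{\alpha,z}(A,B)$. For $\alpha\ge2$, Theorem \ref{T-1.1} gives
\begin{equation}\label{F-7.3}
f(\alpha,\alpha-1)\le\Tr P_\alpha(A,B)\le f(\alpha,\alpha/2),
\end{equation}
and the three terms agree at $\alpha=2$. The derivative of the middle term at $\alpha=2$ is
$M(A,B)$. Moreover,
\begin{align*}
\partial_\alpha f(2,1)&=R(A,B),\\
\partial_zf(2,1)&=\Tr\rho\log\rho-\Tr A^2B^{-1}(2\log A-\log B)=-\Gamma(A,B).
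\end{align*}
So the right derivatives of \eqref{F-7.3} at $\alpha=2$ satisfy $R-\Gamma\le M\le R-\Gamma/2$,
which is \eqref{F-7.1}.

For \eqref{F-7.2} we use the substitution from \cite[Section 7]{Hi}. Directly from the
definitions,
$$
M(\widetilde A,B^{-1})=\Tr B^{-1}A^2\log A,\qquad
R(\widetilde A,B^{-1})=M(A,B)+\Tr AB^{-1}A\log B.
$$
Hence $R(\widetilde A,B^{-1})-M(\widetilde A,B^{-1})=M(A,B)-L(A,B)$, and \eqref{F-7.2} follows
from \eqref{F-7.1}. Finally, $\widetilde A$ commutes with $B^{-1}$ if and only if $AB=BA$.
\end{proof}

\section{Applications to R\'enyi divergences}

For $\alpha>0$ with $\alpha\ne1$, $(a,b)\in\Omega$ and $A,B>0$, put
$$
D_\alpha^{a,b}(A\|B):={1\over\alpha-1}\log{\Tr G_{a,b}(A^\alpha,B^{1-\alpha})\over\Tr A}.
$$
For commuting $A,B$ this is the classical R\'enyi divergence. By \eqref{F-1.2} the family
contains the $\alpha$-$z$-R\'enyi divergences of \cite{AD} and the divergence
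$\widehat D_\alpha$ defined by $\Tr P_\alpha$ in \cite{Hi}. Differences of two members do not
change when $A$ and $B$ are multiplied by positive scalars. So Theorems \ref{T-4.1} and
\ref{T-6.2} give the following extension of \cite[Corollary 8.1]{Hi}.

\begin{cor}
For distinct points $(a,b),(a',b')\in\Omega$ put
$$
\Delta(A,B):=(\alpha-1)\bigl\{D_\alpha^{a',b'}(A\|B)-D_\alpha^{a,b}(A\|B)\bigr\}.
$$
\begin{itemize}
\item[\rm(1)] If one of {\rm(A)--(D)} holds, then $\Delta(A,B)\le0$ for all $A,B>0$. Unless the
points are an exceptional pair, equality holds exactly when $AB=BA$.
\item[\rm(2)] If none of {\rm(A)--(D)} holds, then $\Delta$ is unbounded above on the pairs of
invertible $3\times3$ density matrices.
\end{itemize}
\end{cor}

\end{document}
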